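\documentclass{amsart}
\usepackage{amssymb}

\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\V{{\mathcal V}}
\def\g{{\mathfrak g}}
\def\Aut{\mathrm{Aut}}
\def\Bir{\mathrm{Bir}}
\def\PGL{\mathrm{PGL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}

\title{Jordan groups and vector fields on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bandman and Zarhin that a surface birational to the product of an elliptic curve and the projective line has a Jordan group of biregular automorphisms. The proof uses neither a compactification of the surface nor the projective case of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over an algebraically closed field $k$ of characteristic zero. They are not assumed to be quasi-projective. The groups of biregular and birational automorphisms are denoted by $\Aut$ and $\Bir$. On an elliptic curve $X$ we fix an origin and identify $X(k)$ with the group of translations, which has finite index in $\Aut(X)$. For $d\ne0$, the kernel $X[d]$ of multiplication by $d$ is isomorphic to $(\mathbb Z/d\mathbb Z)^2$.

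\begin{defn}[{\cite[Def.~2.1]{Popov}}]
A group is {\sl Jordan} if, for some constant $J$, each of its finite subgroups has a normal commutative subgroup of index at most $J$.
\end{defn}

\begin{rem}\label{klein}
The Jordan property passes to subgroups, and from a subgroup of finite index to the whole group.

We will use Klein's classical list (see, e.g., \cite{Beauville}): if $K$ is a field of characteristic zero, then a finite subgroup of $\PGL(2,K)$ is cyclic, dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$. So it is generated by two elements, and it is cyclic or dihedral once its order exceeds $60$. In particular, $\PGL(2,K)$ is Jordan.
\end{rem}

Popov \cite{Popov} asked whether automorphism groups of algebraic varieties are Jordan. Building on Serre's work on the Cremona group \cite{Serre}, he showed that for an irreducible variety $Y$ of dimension at most $2$ even $\Bir(Y)$ is Jordan, provided that $Y$ is not birational to $X\times\P^1$ with $X$ an elliptic curve \cite[Th.~2.32]{Popov}. The group $\Bir(X\times\P^1)$ itself is not Jordan \cite{ZarhinTheta}. The exceptional surfaces were treated by Zarhin \cite{ZarhinRuled} in the projective case, and by Bandman and Zarhin \cite[Th.~1.3]{BZ} in general. Our purpose is to give a simpler proof of their theorem. (Their statement assumes normality, which we will not need.)

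\begin{thm}[Bandman--Zarhin]\label{main}
Let $X$ be an elliptic curve. Then $\Aut(S)$ is Jordan for every irreducible surface $S$ birational to $X\times\P^1$.
\end{thm}

\begin{rem}
The proof in \cite{BZ} takes a minimal smooth projective closure of $S$, studies its degenerate fibers, and extends automorphisms to it by resolving indeterminacies. It then appeals to \cite{ZarhinRuled}, which rests on Maruyama's description of the automorphism groups of ruled surfaces. For this last step one may now quote instead the theorem of Meng and Zhang on projective varieties \cite{MZ}, proved via the structure theory of algebraic groups. The generalization in \cite{BZopen} also relies on projective closures and on \cite{MZ}.

Here both the reduction to the projective case and that case itself are replaced by one observation. If $\Aut(S)$ induces infinitely many translations of $X$, then vertical vector fields on $S$ provide an equivariant vector bundle of rank $3$ on $X$, and the direct summands of a fixed bundle have bounded degree. Apart from generalities on varieties, we need only Klein's list and the theorems of Abel and Riemann--Roch on $X$.
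\end{rem}

\begin{rem}
The other ingredients are borrowed. The reductions of Sect.~\ref{setup} occur in \cite{ZarhinRuled,BZ,BZopen}, and moving a trivialization around by automorphisms is a device used in \cite[Sect.~3]{BZopen}. Lemma~\ref{theta} belongs to Mumford's theory of theta groups \cite[Sect.~23]{Mumford}, which Zarhin brought to this subject \cite{ZarhinTheta,ZarhinRuled}. In Section~\ref{proofmain}, Case~1 is an instance of Klyachko's lemma \cite[Lemma~2.8]{PS}, and the bound $[G:H]\le2$ is Serre's \cite[Lemma~5.2]{Serre}. All of these are proved below. The strategy of bounding the degree of an equivariant line bundle on a torus appears in Mundet i Riera's work on symplectomorphisms of $T^2\times S^2$ \cite{Mundet}.
\end{rem}

As in \cite{BZ}, the theorem completes the answer to Popov's question in dimension two.

\begin{cor}
Every variety $Y$ of dimension at most $2$ has a Jordan automorphism group.
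\end{cor}

\begin{proof}
For irreducible $Y$, combine Theorem~\ref{main} with the theorem of Popov quoted above. In general, the automorphisms preserving each irreducible component $Y_i$ form a subgroup of finite index, which embeds in the Jordan group $\prod_i\Aut(Y_i)$.
\end{proof}

Section~\ref{fields} constructs the vector bundle and recalls the lemma on theta groups. Theorem~\ref{main} is deduced in Section~\ref{proofmain}.

\section{Vertical vector fields}\label{fields}

\begin{sect}\label{setup}
Put $K=k(X)$. A birational map from $S$ to $X\times\P^1$ identifies $k(S)$ with $K(t)$ and gives a dominant rational map $\pi:S\dashrightarrow X$. Let $\sigma\in\Aut(S)$. Every map from $\P^1$ to $X$ is constant, so $\pi\sigma=\bar\sigma\pi$ for a unique $\bar\sigma:X\to X$, and $\sigma\mapsto\bar\sigma$ is a homomorphism $\Aut(S)\to\Aut(X)$.

It follows that the smooth points of $S$ at which $\pi$ is regular form an $\Aut(S)$-invariant dense open subset. Since $\Aut(S)$ embeds in the automorphism group of this subset, we assume from now on that {\sl $S$ is smooth and $\pi$ is a morphism}.

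Let $\Gamma\subset\Aut(S)$ be the subgroup of all $\sigma$ such that $\bar\sigma$ is a translation. Its index is finite, so it suffices to prove that $\Gamma$ is Jordan. The kernel of
$$\tau:\Gamma\to X(k),\qquad \sigma\mapsto\bar\sigma,$$
lies in $\Aut(K(t)/K)=\PGL(2,K)$. If $\tau(\Gamma)$ is finite, then $\Gamma$ is Jordan by Remark~\ref{klein}. We therefore also assume that {\sl $\tau(\Gamma)$ is infinite}.
\end{sect}

\begin{sect}\label{lie}
Consider the three-dimensional $K$-vector space
$$\g=\{(a_0+a_1t+a_2t^2)\,\partial_t\mid a_0,a_1,a_2\in K\}$$
of $K$-derivations of $K(t)$. It is the space of regular vector fields on $\P^1_K$, so it does not depend on the choice of the generator $t$ of $k(S)$ over $K$. We view its elements as rational vector fields on $S$. The action of $\Gamma$ on $k(S)$ preserves $K$ and takes $t$ to another generator. Hence $\Gamma$ acts on $\g$ by push-forward, and
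$$\sigma_*(a\xi)=(a\circ\bar\sigma^{-1})\,\sigma_*\xi\qquad(a\in K,\ \xi\in\g).\eqno(1)$$

An element $c\in\ker\tau$ of finite order $n$ acts $K$-linearly. Over the algebraic closure of $K$ it is conjugate to $t\mapsto\zeta t$, where $\zeta\in k$ is a primitive $n$th root of unity. Looking at the basis $\partial_t,\,t\partial_t,\,t^2\partial_t$, we see that the eigenvalues of $c$ on $\g$ are $\zeta^{-1},1,\zeta$.
\end{sect}

\begin{lem}\label{bundle}
For nonempty open $U\subset X$, put
$$\V(U)=\{\xi\in\g\mid \xi\text{ is regular on }\pi^{-1}(U)\}.$$
Then $\V$ is the sheaf of sections of a vector bundle $V$ of rank $3$ on $X$, with generic fiber $\g$. The action of $\Gamma$ on $\g$ gives an action on $V$ that is linear on fibers and covers $\tau$.
\end{lem}

\begin{proof}
Clearly $\V$ is a sheaf of $\O_X$-modules. Since every $\sigma\in\Gamma$ is {\sl biregular},
$$\sigma_*\V(U)=\V(\bar\sigma(U)).\eqno(2)$$

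The generic fiber of $\pi$ is a smooth curve over $K$ with function field $K(t)$, that is, an open subset of $\P^1_K$. So there is a dense open $U_0\subset X$ such that $(\pi,t)$ identifies $\pi^{-1}(U_0)$ with an open subset of $U_0\times\P^1$ meeting every fiber. If one of the $a_i$ has a pole at $x\in U_0$, then $(a_0+a_1t+a_2t^2)\partial_t$ has a pole along the whole curve $\{x\}\times\P^1$. Thus, for open $U\subset U_0$, this field lies in $\V(U)$ exactly when all $a_i$ lie in $\O_X(U)$. In other words, $\V$ is free over $U_0$ with basis $\partial_t,\,t\partial_t,\,t^2\partial_t$.

By (1) and (2), $\V$ is free of rank $3$ over $U_0+a$ for every $a\in\tau(\Gamma)$. These open sets cover $X$: for any point $x$, the infinite set $x-\tau(\Gamma)$ cannot lie in the finite set $X\setminus U_0$. So $\V$ is locally free, and (1) and (2) give the required action.
\end{proof}

\begin{lem}\label{theta}
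Let $L$ be a line bundle of degree $d$ on $X$. Let $H$ be a finite group acting faithfully on $L$, linearly on fibers and by translations on $X$. If $d\ne0$, then $H$ induces at most $d^2$ translations. If $d=0$, then $H$ is commutative.
\end{lem}

\begin{proof}
Let $\Theta\supset H$ be the group of all fiberwise linear automorphisms of $L$ that cover translations. Translating a divisor of degree $d$ by $a$ adds $da$ to the sum of its points. By Abel's theorem, the translation by $a$ therefore lifts to $L$ if and only if $da=0$. This settles the case $d\ne0$.

If $d=0$, we obtain a central extension
$$1\to k^*\to\Theta\to X(k)\to0,$$
and commutators in $\Theta$ define a bimultiplicative pairing $e:X(k)\times X(k)\to k^*$. Let $a,b$ be the images of two elements of $H$, and let $r=|H|$. As $X(k)$ is divisible, $b=rb'$ for some $b'$. Then $e(a,b)=e(ra,b')=e(0,b')=1$, so the two elements commute.
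\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We keep the assumptions of Sect.~\ref{setup}. Let $V$ be the bundle of Lemma~\ref{bundle} and put $m=\max\{h^0(X,V),h^1(X,V)\}$. If a line bundle $L$ is a direct summand of $V$, then $0\le h^i(X,L)\le m$ for $i=0,1$, and Riemann--Roch gives
$$|\deg L|=|h^0(X,L)-h^1(X,L)|\le m.\eqno(3)$$
Let $G\subset\Gamma$ be a finite subgroup and let $N=G\cap\ker\tau\subset\PGL(2,K)$.

\smallskip
{\bf Case 1:} $|N|\le60$. The group $G/N$ is a finite subgroup of $X(k)$, so it is commutative and generated by two elements. By Remark~\ref{klein}, $G$ is generated by four elements. The conjugacy class of any $g\in G$ lies in $gN$, so the centralizer of $g$ has index at most $60$. Intersecting the centralizers of the four generators, we find that the center of $G$ has index at most $60^4$.

\smallskip
{\bf Case 2:} $|N|>60$. Now $N$ is cyclic or dihedral. Let $C=\langle c\rangle$ be $N$ itself or its subgroup of rotations, respectively. The order $n$ of $c$ exceeds $2$. Hence $C$ is the centralizer of $c$ in $N$, and it is characteristic in $N$ and thus normal in $G$. The eigenvalues $\zeta^{-1},1,\zeta$ of $c$ on $\g$ are distinct (Sect.~\ref{lie}). Since $c$ is an automorphism of finite order of $V$ over $X$, it splits $V$ into three eigenbundles of rank one:
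$$V=L_{\zeta^{-1}}\oplus L_1\oplus L_\zeta.$$

Let $H$ be the centralizer of $c$ in $G$. A conjugate of $c$ in $G$ is a power $c^j$, and it has $\zeta$ as an eigenvalue because $G$ acts $k$-linearly on $\g$. Its eigenvalues are $\zeta^{-j},1,\zeta^j$, so $j\equiv\pm1\pmod n$. Therefore $[G:H]\le2$.

The group $H$ preserves $L_\zeta$ and acts on it faithfully. Indeed, an element acting trivially lies in $H\cap N=C$, and $c$ acts on $L_\zeta$ by the primitive $n$th root of unity $\zeta$. We apply Lemma~\ref{theta}. If $\deg L_\zeta=0$, then $H$ is commutative. Otherwise $[H:C]=|\tau(H)|\le m^2$ by (3), and so $[G:C]\le2m^2$.

\smallskip
In every case $G$ has a normal commutative subgroup (its center, $H$, or $C$) of index at most $\max\{60^4,2m^2\}$. This bound does not depend on $G$. Hence $\Gamma$ is Jordan, and so is $\Aut(S)$. \qed

\end{document}
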